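\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}\renewcommand{\H}{\mathbb H}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\e}{\mathfrak e}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Spin}{\mathrm{Spin}}
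\newcommand{\spn}{\mathrm{spn}}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Individual special values of Green's functions on $\H^3$]{Individual special values of Green's functions on $\H^3$ and the failure of Gross--Zagier algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suitable CM values of higher Green's functions on modular curves are logarithms of algebraic numbers, as conjectured by Gross and Zagier \cite{GZ86} and proved in \cite{BLY25}. On hyperbolic $3$-space such a statement holds after averaging over special points in both variables \cite{HIPS25}, and it was left open for individual points. We show that it is false for individual points, for every congruence subgroup of the spin group of a rational quadratic form of signature $(1,3)$ and every integral parameter $s\geq2$. Taking the trace in one variable only, we express the value at an arbitrary special point through periods of differentials of the third kind on modular curves. The value is a linear form in logarithms if and only if it equals its average over the spinor genus of the point, and such points have density zero. For $\PSL_2(\Z[i])$, the number $G_2(j,\sqrt n\,j)$ is a linear form in logarithms for $n=2,3,4$ and for no integer $n\geq5$.
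\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ86} considered combinations of Hecke translates of a higher Green's function on a modular curve whose coefficients form a relation for cusp forms. They conjectured that the value of such a combination at a pair of CM points is an algebraic multiple of the logarithm of an algebraic number. This was proved on average over both points by Gross, Kohnen and Zagier \cite{GKZ87}, on average over one point by Bruinier, Ehlen and Yang \cite{BEY21}, and without averaging by Li \cite{Li23} and Bruinier, Li and Yang \cite{BLY25}.

Does this phenomenon need a complex structure? Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{HIPS25} showed that on hyperbolic $3$-space $\H^3$ the averages over special points in both variables are still linear forms in logarithms. Alfes, Funke, Herrero and Imamo\=glu \cite{AFHI26} proved that on every $\H^q$ traces over geodesic hypersurfaces take algebraic values at individual special points. For traces over points, the nature of the values at an individual point remained open. It was suggested in \cite{HIPS25} that the analogue of the conjecture might fail for them.

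In this paper we determine these values and prove that the analogue fails at almost every special point, even in the following weak form. Let $\cL\subset\C$ be the $\Qb$-span of all logarithms of nonzero algebraic numbers. We call its elements \emph{logarithmic}. All branches are allowed, so $\pi\in\cL$.

For a lattice $\Gamma$ in $\PSL_2(\C)$ and $s>1$ we normalize the Green's function as in \cite{HIPS25}:
\[
G_s(P,P')=\pi\sum_{\gamma\in\Gamma}\varphi_s(\cosh d(P,\gamma P')),\qquad
\varphi_s(t)=\frac{(t+\sqrt{t^2-1})^{-s}}{\sqrt{t^2-1}}.
\]

\medskip
\noindent\emph{The case $\Gamma=\PSL_2(\Z[i])$.}
Write $\H^3=\{z+yj:z\in\C,\ y>0\}$. A point is special if $z\in\Q(i)$ and $y^2\in\Q$. With $\chi_\Delta=(\frac\Delta\cdot)$, it is shown in \cite{HIPS25} that
\[
G_2(j,2j)=16L(\chi_{12},1)-4L(\chi_{28},1)+28L(\chi_{60},1)-2\pi .
\]
This number is logarithmic by the class number formula. Among the points $\sqrt n\,j$, it is the last one with this property.

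\begin{theorem}\label{thm:axis}
Let $\Gamma=\PSL_2(\Z[i])$ and let $n\geq2$ be an integer. Then $G_2(j,\sqrt n\,j)$ is logarithmic if and only if $n\leq4$. Moreover, $G_2(j,P)$ is transcendental for every special point $P\notin\Gamma j$.
\end{theorem}

\medskip
\noindent\emph{The general case.}
Let $(V,Q)$ be a rational quadratic space of signature $(1,3)$, isotropic or not. Fix a component $C^+$ of the set of positive vectors in $V\otimes\R$. We identify $\H^3$ with $\{P\in C^+:Q(P)=1\}$, so that $(P,P')=2\cosh d(P,P')$. The \emph{special points} are the points $P_X=X/\sqrt{Q(X)}$ with $X\in V\cap C^+$. Let $\cK\subset\Spin(V)(\Af)$ be a compact open subgroup, and let $\Gamma$ be the image of $\Spin(V)(\Q)\cap\cK$ in $\SO(V)$. These groups include all Bianchi groups and their congruence subgroups.

Let $L\subset V$ be a $\cK$-stable even lattice and $s\geq2$ an integer. Let $f\in M^!_{1-s,L^-}$ be a weakly holomorphic form with algebraic coefficients $c_f(\mu,n)$, fixed by the action of $\cK$ on $L'/L$ (see Section \ref{sec:prelim} for the notation). Put
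\begin{equation}\label{eq:Gf}
G_f(P)=\sum_{X\in\Gamma\backslash(L'\cap C^+)}\frac{c_f(X,-Q(X))}{|\Gamma_X|}\,Q(X)^{\frac{s-1}2}\,G_s(P_X,P).
\end{equation}
This finite sum is a combination of traces of $G_s$ whose coefficients form a relation for cusp forms of weight $1+s$. It is real-analytic outside the discrete set $Z(f)$ of points $P_X$ with $c_f(X,-Q(X))\neq0$.

The \emph{spinor genus} of $X\in V\cap C^+$ is the finite set $\spn(X)=\Gamma\backslash(V\cap C^+\cap\cK X)$. If $P_X\notin Z(f)$, then no point of its spinor genus lies in $Z(f)$, and we put
\[
G_f^{\spn}(P_X)=\Bigg(\sum_{Y\in\spn(X)}\frac1{|\Gamma_Y|}\Bigg)^{-1}\sum_{Y\in\spn(X)}\frac{G_f(P_Y)}{|\Gamma_Y|}.
\]
Finally, let $\cP$ be the $\Qb$-span of the numbers $\Re\int_C\eta$. Here $\eta$ is a differential on a modular curve $X(N)$ which is defined over $\Qb$ and has at most simple poles with real residues, and $C$ is a closed path avoiding the poles.

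\begin{theorem}\label{thm:main}
We have $\cP\cap(\Qb+\cL)=\{0\}$, and every special point $P\notin Z(f)$ satisfies
\[
G_f^{\spn}(P)\in\cL,\qquad G_f(P)-G_f^{\spn}(P)\in\cP .
\]
In particular, $G_f(P)$ is logarithmic if and only if $G_f(P)=G_f^{\spn}(P)$. In all cases $G_f(P)$ is zero or transcendental.
\end{theorem}

Thus an inequality is enough to prove that a value is not logarithmic. This gives Theorem \ref{thm:axis} and also the following result.

\begin{theorem}\label{thm:count}
Assume that $G_f$ does not vanish identically, and let $\Omega\subset\H^3$ be a closed ball disjoint from $Z(f)$. Then for every $\epsilon>0$ and $n\geq1$,
\[
\#\{X\in L\cap C^+:Q(X)=n,\ P_X\in\Omega,\ G_f(P_X)\in\cL\}\ll_{f,\Omega,\epsilon}n^{\frac78+\epsilon}.
\]
\end{theorem}

The number of $X\in L\cap C^+$ with $Q(X)\leq T$ and $P_X\in\Omega$ is asymptotic to a positive multiple of $T^2$. The proportion of them giving a logarithmic value is therefore $O(T^{-1/8+\epsilon})$. We use ``almost all'' in this sense.

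\begin{corollary}\label{cor:all}
For every $\Gamma$ as above and every integer $s\geq2$ there exist $L$ and $f$ with $G_f\neq0$. Hence there are special points $P_1,\dots,P_r$ such that, for almost all special points $P$, at least one of the numbers $G_s(P_i,P)$ is not logarithmic.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} is the counterpart on $\H^3$ of the result of \cite{BEY21}, in which all values are logarithmic. It concerns individual values of $G_s$ whenever \eqref{eq:Gf} has a single term, as in Theorem \ref{thm:axis}. We do not obtain a formula for $G_s(P,P')$ at an arbitrary pair of special points.
\end{remark}

The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item We write $G_f(P)$ as the regularized inner product of a weakly holomorphic form $h$ of weight $\frac32$ with a ternary theta series.
\item We show that every cusp form of weight $\frac32$ is a combination of theta series attached to closed paths on modular curves.
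\item The inner product of $h$ with such a series is the integral, over the path, of a Shimura lift of $h$. This lift is built from algebraic differentials with simple poles.
\item We separate the resulting periods from logarithms with W\"ustholz's analytic subgroup theorem \cite{Wus89}.
\end{enumerate}

Step (1) follows \cite{BEY21,HIPS25}, and the contributions of Eisenstein series and of unary theta functions were already found in \cite{HIPS25}. The obstacle was the remaining cuspidal part. In weight one, Viazovska \cite{Via19} had evaluated the corresponding inner products as CM values of Borcherds products. The work closest to steps (2)--(4) is that of Bruinier and Ono \cite{BO10} and Bruinier \cite{Bru13}. They express a single coefficient, of fundamental index, of a weight $\frac12$ harmonic Maass form attached to a newform through a period of the third kind. Using results of Waldschmidt and Scholl, they show that it is algebraic exactly when a central derivative vanishes. The idea of using such periods comes from these papers. Our values mix many indices and many eigenforms of arbitrary level, and the criterion in Theorem \ref{thm:main} makes nonvanishing results for $L$-functions unnecessary.

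Section \ref{sec:prelim} fixes notation and recalls facts on ternary theta series. Step (1) is carried out in Section \ref{sec:lift}, steps (2) and (3) in Section \ref{sec:inner}, and step (4) in Section \ref{sec:trans}. Section \ref{sec:eval} contains the proofs of the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms for the Weil representation}\label{sec:weil}
Write $\tau=u+iv\in\H$, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Let $\Gt=\mathrm{Mp}_2(\Z)$, with standard generators $\widetilde S,\widetilde T$, and put $\Gt_\infty=\langle\widetilde T\rangle$. For an even lattice $M$ let $\rho_M$ be the Weil representation on $\C[M'/M]$, normalized by $\rho_M(\widetilde T)\e_\mu=e(Q(\mu))\e_\mu$ as in \cite{Bor98,AFHI26}. We write $M^-=(M,-Q)$, and $|_{\kappa,M}$ for the slash operator. The spaces of weakly holomorphic forms and of cusp forms are $M^!_{\kappa,M}$ and $S_{\kappa,M}$. A form $f=\sum c_f(\mu,n)q^n\e_\mu$ is \emph{algebraic} if all its coefficients are. A form for $M$ can be viewed as a form for any sublattice $M_0$ of finite index, with zero components outside $M'/M_0$.

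The coefficients of $f\in M^!_{1-s,L^-}$ satisfy $c_f(-\mu,n)=(-1)^sc_f(\mu,n)$. Conversely, suppose that a rational principal part has this symmetry and satisfies $\sum_{\mu,m>0}c(\mu,-m)c_g(\mu,m)=0$ for all $g\in S_{1+s,L}$. Then it belongs to a unique $f\in M^!_{1-s,L^-}$, and $f$ has rational coefficients \cite{Bor99,McG03}.

\subsection{Inner products in weight $\frac32$}
Let $\mathcal F_T$ be the standard fundamental domain truncated at height $T$, and let $d\mu=du\,dv/v^2$. For vector-valued forms of weight $\frac32$ put
\[
(h,g)=\lim_{T\to\infty}\int_{\mathcal F_T}\langle h,g\rangle v^{3/2}d\mu,
\]
where $\langle\cdot,\cdot\rangle$ is conjugate-linear in the second variable. For $h$ weakly holomorphic and $g$ holomorphic, the limit exists if and only if their constant terms are orthogonal.

A \emph{scalar form} is a weakly holomorphic form of weight $\frac32$ with the theta multiplier on some $\Gamma(4N)$. We call it algebraic if all $h|\delta$ with $\delta\in\Gt$ have algebraic coefficients. Components of algebraic vector-valued forms are examples. Let $\cS$ be the space of scalar cusp forms of all levels. For a scalar form $h$ and $g\in\cS$ we define $(h,g)$ as above, with $\langle h,g\rangle$ replaced by the average of $(h|\delta)\overline{(g|\delta)}$ over $\delta\in\Gt$. For vector-valued forms with $g$ cuspidal we then have $(h,g)=\sum_\mu(h_\mu,g_\mu)$.

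Let $\cU\subset\cS$ be the span of the unary theta functions
\begin{equation}\label{eq:unary}
\sum_{r\equiv r_0\ (2N)}r\,q^{r^2/4N}\qquad(N\geq1,\ r_0\in\Z).
\end{equation}
It is stable under $\Gt$, and it contains all series $\sum_{r\equiv r_0\,(m)}rq^{tr^2}$ with $t\in\Q_{>0}$.

\subsection{Spinor genera and ternary theta series}\label{sec:spinor}
Fix $X\in V\cap C^+$. Let $W=(X^\perp,-Q)$, which is positive definite, and let $\Lambda=L\cap W$. The stabilizer of $X$ in $\Spin(V)$ is $\Spin(W)$. By strong approximation, every $\alpha\in\Spin(W)(\Af)$ can be written as $\alpha=\gamma k$ with $\gamma\in\Spin(V)(\Q)$ and $k\in\cK$. Put $X_\alpha=\gamma^{-1}X=kX$.

\begin{lemma}\label{lem:adelic}
The map $\alpha\mapsto X_\alpha$ sends $\Spin(W)(\Q)\backslash\Spin(W)(\Af)$ onto $\spn(X)$. The Haar measure of the fibre over $Y$ is proportional to $1/|\Gamma_Y|$.
\end{lemma}
\begin{proof}
Let $Y=kX\in V\cap C^+$. By Witt's theorem some element of $\SO(V)(\Q)$ maps $Y$ to $X$. It preserves $C^+$, so its spinor norm is positive. Every positive rational number is a spinor norm from $\SO(W)(\Q)$ \cite[101:8]{OM63}. Hence $\gamma Y=X$ for some $\gamma\in\Spin(V)(\Q)$, and $Y=X_\alpha$ for $\alpha=\gamma k$. The fibre is the orbit of $\alpha$ under $\cK\cap\Spin(W)(\Af)$. Its stabilizer is isomorphic to that of $Y$ in $\Spin(V)(\Q)\cap\cK$, which gives the measure.
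\end{proof}

For $\alpha\in\SO(W)(\Af)$ let $\Theta_\alpha$ be the form of weight $\frac32$ for $\rho_\Lambda$ whose component $\nu\in\Lambda'/\Lambda$ is the theta series of the coset $\alpha(\Lambda+\nu)$. Let $\Theta_{\spn}$ and $E$ be the averages of $\Theta_\alpha$ over the adelic quotients of $\Spin(W)$ and $\SO(W)$. Their components are the theta series of the proper spinor genus and the proper genus of $\Lambda+\nu$, so they have rational coefficients. We use two known results.

\begin{theorem}\label{thm:ternary}
\begin{enumerate}
\item[(i)] The series $\frac14\sum_{\delta\in\Gt_\infty\backslash\Gt}(v^\sigma\e_0)|_{3/2,\Lambda}\delta$ continues holomorphically to $\sigma=0$, where its value is $E$.
\item[(ii)] The components of $\Theta_{\spn}-E$ lie in $\cU$. The components of $\Theta_1-\Theta_{\spn}$ are cusp forms orthogonal to $\cU$.
\end{enumerate}
\end{theorem}

Part (i) is the Siegel--Weil formula for anisotropic spaces; see \cite[Theorem 4.1]{Kud03}. Part (ii) is due to Schulze-Pillot \cite{SP84} for lattices and to Kane and Kim \cite{KK22} for cosets.

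\section{A Siegel theta lift}\label{sec:lift}

We keep the notation of Section \ref{sec:spinor} and assume that $P=P_X\notin Z(f)$.

\begin{proposition}\label{prop:inner}
There is an algebraic form $h\in M^!_{3/2,\Lambda}$ with $c_h(0,0)=0$ such that
\[
G_f(P_{X_\alpha})=\pi\,(h,\Theta_\alpha)\qquad\text{for all }\alpha\in\Spin(W)(\Af).
\]
\end{proposition}
\begin{proof}
Write $s=2\ell+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $\kappa=1-\varepsilon$. Let $R_k=2i\partial_\tau+k/v$ be the raising operator. Then $F=(4\pi)^{-\ell}R^\ell_{1-s}f$ has weight $\kappa$. The theta function
\[
\Theta_L(\tau,P)=v^{3/2}\sum_{Y\in L'}(Y,P)^\varepsilon\,e\big(Q(Y_P)\tau+Q(Y_{P^\perp})\overline\tau\big)\e_Y
\]
has weight $-\kappa$ for $\rho_L$ \cite[Theorem 4.1]{Bor98}. We compute $\Phi=\lim_T\int_{\mathcal F_T}F\cdot\Theta_L\,d\mu$ in two ways, the dot denoting the bilinear pairing.

\emph{Unfolding.} The form $f$ is the combination of Maass--Poincar\'e series prescribed by its principal part. Raising these series \cite[Proposition 3.4]{BEY21} gives
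\[
F=\frac{\ell!}{4\,s!}\sum_{\mu}\sum_{m>0}c_f(\mu,-m)m^\ell\sum_{\delta\in\Gt_\infty\backslash\Gt}\big(\mathcal M(4\pi mv)e(-mu)\e_\mu\big)\big|_{\kappa,L^-}\delta,
\]
where $\mathcal M(x)=x^{\frac{s+1-\kappa}2}e^{-x/2}\,{}_1F_1(\frac{s+1+\kappa}2;s+1;x)$. On the fundamental domain, the $\delta$ that do not fix $\infty$ contribute $O(v^{(3-s)/2})$ to the integrand, which is integrable. So we can unfold as in \cite[Theorem 2.14]{Bru02}. A vector $Y\in L+\mu$ with $Q(Y)=m$ has $(Y,P)=\pm2\sqrt m\,t$ with $t>1$, and it leads to the integral
\begin{align*}
\int_0^\infty\mathcal M(4\pi mv)e^{-2\pi mv(2t^2-1)}\frac{dv}{\sqrt v}
&=\frac{\Gamma(\ell+\varepsilon+\frac12)}{\sqrt{4\pi m}\;t^{s+1+\varepsilon}}\,{}_2F_1\Big(\frac{s+1}2,\frac{s+2}2;s+1;\frac1{t^2}\Big)\\
&=\frac{\Gamma(\ell+\varepsilon+\frac12)}{\sqrt{4\pi m}\;t^{\varepsilon}}\,2^s\varphi_s(t).
\end{align*}
The vectors $Y$ and $-Y$ contribute equally, and therefore
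\begin{equation}\label{eq:Phi}
\pi\Phi=c_s\,G_f(P),\qquad c_s=\frac{2^{s+\varepsilon}\,\ell!\,\Gamma(\ell+\varepsilon+\frac12)}{s!\sqrt\pi}\in\Q^\times .
\end{equation}

\emph{Splitting.} Let $L_X=L\cap\Q X$ and $\vartheta=\sum_{Y\in L_X'}(Y,P)^\varepsilon q^{Q(Y)}\e_Y$, an algebraic form of weight $\frac12+\varepsilon$. View $F$ as a form for the sublattice $L_X^-\oplus\Lambda$ of $L^-$ and contract it with $\vartheta$. The result $F_1$ has weight $\frac32$ for $\rho_\Lambda$, and $\Phi=(F_1,\Theta_1)$.

The function $F_1$ is a polynomial in $(4\pi v)^{-1}$ whose coefficients are $q$-series over $\Qb$. If its degree is $r\geq1$, its leading coefficient is an algebraic form $h_r\in M^!_{3/2-2r,\Lambda}$. The leading coefficient of $(4\pi)^{-r}R^rh_r$ is $(\frac32-2r)_r\,h_r$, and this Pochhammer symbol is not zero. By induction on $r$ we get
\[
F_1=c_sh+R_{-1/2}\Psi,
\]
with $h\in M^!_{3/2,\Lambda}$ algebraic and $\Psi$ a polynomial in $1/v$ of weight $-\frac12$. We have $v^{-1/2}\langle R_{-1/2}\Psi,\Theta_1\rangle=2i\partial_\tau(v^{-1/2}\langle\Psi,\Theta_1\rangle)$. By Stokes' theorem, $R_{-1/2}\Psi$ contributes
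\[
\pm T^{-1/2}\int_0^1\langle\Psi,\Theta_1\rangle(u+iT)\,du=O(T^{-1/2})
\]
to the integral over $\mathcal F_T$. With \eqref{eq:Phi} we obtain $G_f(P)=\pi(h,\Theta_1)$. The existence of the limit forces $c_h(0,0)=0$.

Finally, let $\alpha=\gamma k$. Since $f$ is fixed by $k$, the number $G_f(\gamma^{-1}P)$ is the value at $P$ of the function attached to the lattice $\gamma L=\alpha L$ and to the transport of $f$ by $\alpha$. As $\alpha$ fixes $X$, this replaces $L_X^-\oplus\Lambda$ by $L_X^-\oplus\alpha\Lambda$. Identifying discriminant groups by $\alpha$, we obtain the same $h$, with $\Theta_\alpha$ in place of $\Theta_1$.
\end{proof}

\section{Inner products as periods}\label{sec:inner}

\subsection{Theta series attached to closed paths}
For $N\geq1$ let $M=M_N$ be the lattice $\Z^3$ with $Q(a,b,c)=N(b^2-ac)$. It has signature $(2,1)$, and $M'=\frac1N\Z\times\frac1{2N}\Z\times\frac1N\Z$. The group $\SL_2(\Z)$ acts on $M$ through the binary forms $[a,2b,c]$, and $\Gamma(2N)$ acts trivially on $M'/M$. For $z=x+iy\in\H$ and $Y=(a,b,c)$ put
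\[
p_Y(z)=\sqrt{\frac N2}\,\frac{a|z|^2+2bx+c}{y},\qquad
\Theta_M(\tau,z)=\sqrt{2v}\sum_{Y\in M'}e^{-2\pi vp_Y(z)^2}q^{Q(Y)}\,dp_Y(z)\,\e_Y .
\]
This is the Kudla--Millson theta function \cite{KM90}. It has weight $\frac32$ for $\rho_M$ in $\tau$, and it is a closed $\Gamma(2N)$-invariant $1$-form in $z$. The group $\SL_2(\Z)$, acting on $z$, permutes its components. For $\gamma\in\Gamma(2N)$ the integral
\[
\theta_\gamma(\tau)=\int_{z_0}^{\gamma z_0}\Theta_M(\tau,z)
\]
does not depend on $z_0$. The next lemma goes back to Shintani \cite{Shi75} and Kudla and Millson. Its proof uses error functions as in \cite{Zwe02}.

\begin{lemma}\label{lem:cycles}
The function $\theta_\gamma$ lies in $S_{3/2,M}$ and has rational coefficients. For the translation $\gamma_Nz=z+2N$ we have
\[
\theta_{\gamma_N}=4N\sum_{b\in\frac1{2N}\Z}\ \sum_{c\in\frac1N\Z/\Z}b\,q^{Nb^2}\e_{(0,b,c)} .
\]
\end{lemma}
\begin{proof}
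A primitive of $\sqrt{2v}\,e^{-2\pi vp^2}dp$ is $\frac12\sgn(p)-\frac12\sgn(p)\operatorname{erfc}(\sqrt{2\pi v}\,|p|)$. Since $Q(Y)+p_Y(z)^2$ is positive definite, the terms containing $\operatorname{erfc}$ sum absolutely to a $\Gamma(2N)$-invariant function of $z$. Hence
\[
\theta_\gamma=\frac12\sum_{Y\in M'}\big(\sgn p_Y(\gamma z_0)-\sgn p_Y(z_0)\big)q^{Q(Y)}\e_Y .
\]
For $Y\neq0$ the function $p_Y$ has a zero only if $Q(Y)>0$, which proves the first claim. For $\gamma=\gamma_N$, a given value of $Q(Y)$ and $\Im z_0$ large, only vectors with $a=0$ contribute. Summing over $c$ in a class modulo $\Z$ gives $4Nb$.
\end{proof}

In particular, the components of the forms $\theta_{\gamma_N}$ are multiples of the series \eqref{eq:unary}, and they span $\cU$.

\subsection{The Shimura lift}
For $H\in M^!_{3/2,M}$ define the $1$-form $\omega_H(z)=(H,\Theta_M(\cdot,z))$. The limit converges locally uniformly outside the CM points attached to those $Y$ with $Q(Y)<0$ and $c_H(Y,Q(Y))\neq0$. Along any path avoiding these points,
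\begin{equation}\label{eq:adjoint}
\int_{z_0}^{\gamma z_0}\omega_H=(H,\theta_\gamma).
\end{equation}
The two components of $\omega_H$ are singular Shimura lifts in the sense of Borcherds \cite[Theorem 14.3]{Bor98}. We recall their expansion, since the exact power of $\pi$ matters. Put
\[
a_H(b,n)=\sum_{c\in\frac1N\Z/\Z}e(-nc)\,c_H\big((0,b,c),Nb^2\big).
\]

\begin{proposition}\label{prop:shimura}
For large $y$ we have
\begin{equation}\label{eq:expansion}
\omega_H=C_1dx+C_2dy+\frac2{\sqrt N}\sum_{n\geq1}\sum_{\substack{b\in\frac1{2N}\Z\\ b>0}}\Big(a_H(b,n)\overline{e(2nbz)}\,d\overline z-a_H(-b,n)e(2nbz)\,dz\Big).
\end{equation}
Here $C_1,C_2$ are constants, and $C_2=0$ if $H$ is cuspidal. Moreover, $\pi\omega_H=\eta_1+\overline{\eta_2}$, where $\eta_1,\eta_2$ are meromorphic differentials on $X(2N)$ with at most simple poles. If $H$ is algebraic, then $\eta_1$ and $\eta_2$ are defined over $\Qb$.
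\end{proposition}
\begin{proof}
Apply Poisson summation in $c$, with dual variable $n$. By \cite[Theorems 5.2 and 7.1]{Bor98}, for large $y$ the integral is the contribution of the terms with $a=n=0$, plus twice the integral of the terms with $a=0$, $n\geq1$ over the strip $0\leq u\leq1$, $v>0$. For $Y=(0,b,c)$, Poisson summation reads
\[
\sum_{c\in c_0+\Z}\sqrt{2v}\,e^{-2\pi vp_Y^2}dp_Y=\sum_{n\in\Z}e\big(n(c_0+2bx)\big)e^{-\frac{\pi n^2y^2}{Nv}}\Big(2b\,dx+\frac{iny}{Nv}\,dy\Big).
\]
The terms with $n=0$ give $C_1dx$. Those with $b=0$ involve only constant terms of $H$, and after regularization they give $C_2dy$. For the other terms we use
\[
\int_0^\infty e^{-4\pi Nb^2v-\frac{\pi n^2y^2}{Nv}}\Big(2b\,dx-\frac{iny}{Nv}\,dy\Big)\frac{dv}{\sqrt v}=\frac{e^{-4\pi n|b|y}}{\sqrt N}\big(\sgn(b)\,dx-i\,dy\big).
\]
This proves \eqref{eq:expansion}. The same expansion holds at every cusp, with the components of $H$ permuted.

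Outside the CM points $\omega_H$ is real-analytic. By \eqref{eq:expansion} and analytic continuation, its $(1,0)$-part is holomorphic and its $(0,1)$-part is antiholomorphic there. At the CM point $z_Y$, the singular term is a multiple of $\int_1^\infty e^{-2\pi v(p_Y^2+2Q(Y))}dv\cdot dp_Y$, which is $O(|z-z_Y|^{-1})$. So all poles are simple.

If $H$ is algebraic, then $\eta_i$ equals $dq_z/q_z$ times a power series in $q_z=e(z/2N)$ whose nonconstant coefficients are algebraic. For an automorphism $\sigma$ of $\C$ over $\Qb$, the differential $\eta_i^\sigma-\eta_i$ is then a constant multiple of $dz$. It is $\Gamma(2N)$-invariant, hence zero. Thus $\eta_i$ is defined over $\Qb$.
\end{proof}

\subsection{Cusp forms}
Let $\cT\subset\cS$ be the span of the components of all $\theta_\gamma$, for all $N$. The next statement is close to the nonvanishing results of Waldspurger \cite{Wal80}. We give a direct proof.

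\begin{proposition}\label{prop:span}
We have $\cT=\cS$.
\end{proposition}
\begin{proof}
Both $\cT$ and its orthogonal complement $\cT^\perp$ are stable under $\Gt$. The orthogonal projection to a given level is an average over a subgroup of $\Gt$, so it preserves $\cT$. It therefore suffices to show that $\cT^\perp=0$.

Otherwise $\cT^\perp$ contains an eigenvector $g$ of $\widetilde T$ with a nonzero coefficient of some index $n_0>0$. Write $n_0=r^2/4t$ with positive integers $r,t$, and let $K_0=(\Z,tb^2)$. Under $|_{3/2,K_0}$, the function $g\e_{-r/2t}$ is invariant under $\widetilde T$ and under the preimage of $\Gamma(N)$, for a suitable $N=tk^2$. Hence it is invariant under the preimage $\Gt_1(N)$ of $\Gamma_1(N)$. We view it as a form for the sublattice $kK_0\simeq K:=(\Z,Nb^2)$.

Let $\mathcal G$ be the space of cusp forms of weight $\frac32$ for $\Gt_1(N)$ and $\rho_K$ with components in $\cT^\perp$. It is stable under the preimage of $\Gamma_0(N)$. We have just found $F\in\mathcal G$ and $b>0$ with $c_F(-b,Nb^2)\neq0$. Choose such a pair with $b$ minimal.

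Write $M_N=K\oplus U$ with $U=(\Z^2,-Nac)$. The vectors
\[
\mathfrak f_{m,n}=\sum_{c\in\frac1N\Z/\Z}e(nc)\,\e_{(m/N,c)}\qquad(m,n\in\Z/N\Z)
\]
form an orthogonal basis of $\C[U'/U]$. They satisfy $\rho_U(\widetilde T)\mathfrak f_{m,n}=\mathfrak f_{m,n-m}$ and $\rho_U(\widetilde S)\mathfrak f_{m,n}=\mathfrak f_{-n,m}$. Thus $\rho_U(\delta)^{-1}\mathfrak f_{0,1}=\mathfrak f_{m,n}$, where $(m,n)$ is the lower row of $\delta$. Consequently
\[
H=\sum_{\delta\in\Gt_1(N)\backslash\Gt}(F|_{3/2,K}\delta)\otimes\rho_U(\delta)^{-1}\mathfrak f_{0,1}
\]
lies in $S_{3/2,M}$ and has components in $\cT^\perp$. We have $a_H(b',n)=Nc_{F|\delta}(b',Nb'^2)$ if some $\delta$ has lower row congruent to $(0,n)$, and $a_H(b',n)=0$ otherwise. By the minimality of $b$, the coefficient of $e(2bz)\,dz$ in \eqref{eq:expansion} is $-2\sqrt N\,c_F(-b,Nb^2)$. So $\omega_H\neq0$.

On the other hand, $\omega_H$ is smooth on $\H$, and all its periods vanish by \eqref{eq:adjoint}. Hence $\omega_H=d\psi$ with $\psi$ harmonic on $\Gamma(2N)\backslash\H$. At each cusp $C_2=0$ because $H$ is cuspidal, and $C_1=0$ because the period around the cusp vanishes. So $\psi$ is bounded and therefore constant, a contradiction.
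\end{proof}

\begin{theorem}\label{thm:cusp}
Let $h$ be an algebraic scalar form, and let $g\in\cS$ have algebraic coefficients.
\begin{enumerate}
\item[(i)] If $g\in\cU$, then $(h,g)\in\Qb$.
\item[(ii)] If $g$ is orthogonal to $\cU$, then $\pi(h,g)\in\cP$.
\end{enumerate}
\end{theorem}

Part (i) also follows from the work of Bruinier and Schwagenscheidt \cite{BS17}.

\begin{proof}
For $\mu\in M'/M$ let $H$ be the average of $(h\e_\mu)|_{3/2,M}\delta$ over $\delta\in\Gt$. This is an algebraic element of $M^!_{3/2,M}$, and \eqref{eq:adjoint} gives
\begin{equation}\label{eq:period}
\pi\,(h,\theta_{\gamma,\mu})=\int_{z_0}^{\gamma z_0}(\eta_1+\overline{\eta_2}),
\end{equation}
where $\theta_{\gamma,\mu}$ is the component $\mu$ of $\theta_\gamma$. For $\gamma=\gamma_N$ the path is a loop around a cusp, so the right hand side lies in $2\pi i\,\Qb$. By Lemma \ref{lem:cycles} this proves (i).

For (ii), use Proposition \ref{prop:span} to write $g$ as a finite combination of forms $\theta_{\gamma,\mu}$. These have rational Fourier coefficients, so the combination can be taken over $\Qb$. Let $\cU_0\subset\cU$ be spanned by the components of $\theta_{\gamma_N}$ for the finitely many $N$ that occur. By (i), the inner products of these components with each other and with $h$ are algebraic. Hence the orthogonal projection of $h$ to $\cU_0$ is an algebraic form. Subtracting it does not change $(h,g)$, so we may assume that $h$ is orthogonal to $\cU_0$.

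Now consider \eqref{eq:period} for one of the forms $\theta_{\gamma,\mu}$ in the combination. The theta series of a loop around any cusp is obtained from $\theta_{\gamma_N}$ by permuting components. So $\eta_1+\overline{\eta_2}$ has integral zero around every cusp. Its integral around a point of $\H$ is also zero, by \eqref{eq:period} with $\gamma=1$. This means that the residues of $\eta_2$ are the complex conjugates of those of $\eta_1$. Therefore $\eta_1+\eta_2$ and $i(\eta_2-\eta_1)$ have real residues. The identity
\[
\eta_1+\overline{\eta_2}=\Re(\eta_1+\eta_2)+i\Re\big(i(\eta_2-\eta_1)\big)
\]
shows that \eqref{eq:period} lies in $\cP$.
\end{proof}

\subsection{Eisenstein series}
The following is the computation of \cite[Section 3]{HIPS25}, in the form that we need. In its proof $Q$ denotes the positive definite form on $\Lambda$.

\begin{proposition}\label{prop:eis}
If $h\in M^!_{3/2,\Lambda}$ is algebraic and $c_h(0,0)=0$, then $\pi(h,E)\in\cL$.
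\end{proposition}
\begin{proof}
Let $\widetilde E(\tau,\sigma)=\frac14\sum_{\delta\in\Gt_\infty\backslash\Gt}(v^\sigma\e_0)|_{1/2,\Lambda^-}\delta$. By the standard computation (see \cite{BK01}), the coefficient of $e(nu)\e_\nu$ in $\widetilde E-v^\sigma\e_0$ is an algebraic constant times $I_n(v,\sigma)\prod_pD_p(\sigma)$, where
\[
I_n(v,\sigma)=v^\sigma\int_\R\frac{e(-nu)\,du}{\tau^{1/2}|\tau|^{2\sigma}},\qquad
D_p(\sigma)=(1-p^{1-2\sigma})\sum_{k\geq0}\frac{r(p^k)}{p^{k(1+2\sigma)}}.
\]
Here $r(a)$ counts the $Y\in(\Lambda+\nu)/a\Lambda$ with $Q(Y)+n\equiv0\pmod a$. Each $D_p$ is a rational function of $p^{-2\sigma}$ over $\Q$. It is regular at $\sigma=\frac12$, where its value is the local density $\lim_k p^{-2k}r(p^k)$. Let $d$ be the product of the coefficients of a diagonalization of $Q$, and let $\chi$ be the character of $\Q(\sqrt{nd})$. Up to finitely many Euler factors, $\prod_pD_p$ equals $L(\chi,2\sigma)/\zeta(4\sigma)$ if $n\neq0$, and $\zeta(4\sigma-1)/\zeta(4\sigma)$ if $n=0$.

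If $n\neq0$ and $\chi\neq1$, the value at $\sigma=\frac12$ lies in $\pi^{-2}L(\chi,1)\Q\subset\pi^{-2}\cL$. If $nd$ is zero or a square, the local density vanishes at a prime where $W$ is anisotropic, and such a prime exists since $W$ is definite. This zero cancels the pole of $\zeta$, and the value is $\pi^{-2}$ times a rational combination of logarithms of primes. Thus $\widetilde E$ is regular at $\sigma=\frac12$. For $n\geq0$ the residue theorem gives $I_n(v,\frac12)\in\pi e^{-2\pi nv}\Qb$. Hence the coefficients $c^+(\nu,n)$ of the holomorphic part of $\widetilde E(\tau,\frac12)$ lie in $\pi^{-1}\cL$.

By Theorem \ref{thm:ternary}(i), the operator $\xi_{1/2}=2iv^{1/2}\overline{\partial_{\overline\tau}}$ maps $\widetilde E(\tau,\frac12)$ to $\frac12E$. Stokes' theorem, as in \cite[Proposition 3.5]{BF04}, gives $(h,E)=2\sum_\nu\sum_{n\geq0}c_h(\nu,-n)c^+(\nu,n)$. This sum is finite.
\end{proof}

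\section{Periods and logarithms}\label{sec:trans}

We use the analytic subgroup theorem \cite{Wus89} in the following form. Let $A$ be a connected commutative algebraic group over $\Qb$, and let $\mathbf u\in\Lie A(\C)$ satisfy $\exp\mathbf u\in A(\Qb)$. Then the smallest $\Qb$-subspace of $\Lie A$ whose complexification contains $\mathbf u$ is the Lie algebra of a connected algebraic subgroup $A_{\mathbf u}$.

\begin{theorem}\label{thm:disjoint}
We have $\cP\cap(\Qb+\cL)=\{0\}$.
\end{theorem}
\begin{proof}
Let $x=\sum_k\beta_k\Re\int_{C_k}\eta_k\in\cP$ with $\beta_k\in\Qb$. Let $J$ be the product of the generalized Jacobians of the curves involved, with respect to the polar divisors of the $\eta_k$. It is a semi-abelian variety over $\Qb$. Each $\eta_k$ is a linear form on $\Lie J$, the paths $C_k$ together define a period $\mathbf c\in\Lie J(\C)$, and the periods of the maximal torus of $J$ are generated by the small loops around the poles \cite[Chapter V]{Ser88}.

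Let $\overline J$ be the complex conjugate group, and put $A=J\times\overline J$. It carries the antiholomorphic involution $\iota(a,\overline b)=(b,\overline a)$, which fixes the period $\mathbf u=(\mathbf c,\overline{\mathbf c})$. The linear form $\lambda=\frac12\sum_k\beta_k(\eta_k\oplus\overline{\eta_k})$ on $\Lie A$ is defined over $\Qb$ and satisfies $\lambda(\mathbf u)=x$. Since the residues are real,
\begin{equation}\label{eq:loops}
\lambda(\mathbf t)=0\quad\text{for every $\iota$-fixed rational period $\mathbf t$ of the maximal torus of $A$.}
\end{equation}
The group $A_{\mathbf u}$ is semi-abelian, and it is stable under $\iota$ by minimality.

Suppose that $x\in\Qb+\cL$. Then $x=\lambda_0(\mathbf v)$, where $\lambda_0$ is a $\Qb$-linear form on the Lie algebra of $R=\mathbb G_a\times\mathbb G_m^n$ and $\mathbf v=(1,\log\alpha_1,\dots,\log\alpha_n)$ with $\alpha_i\in\Qb^\times$. Let $B=(A\times R)_{(\mathbf u,\mathbf v)}$. By minimality, $\lambda-\lambda_0$ vanishes on $\Lie B$, and $B$ projects onto $A_{\mathbf u}$. So $B$ defines a homomorphism $\psi:A_{\mathbf u}\to R/(B\cap R)$, and $\lambda=\lambda_0\circ d\psi$ on $\Lie A_{\mathbf u}$. The target of $\psi$ is the product of a torus and a vector group, and a semi-abelian variety has no nonzero homomorphism to $\mathbb G_a$. Hence the restriction of $\lambda$ to $\Lie A_{\mathbf u}$ is a linear combination of differentials of characters of $A_{\mathbf u}$.

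Let $T$ be the maximal torus of $A_{\mathbf u}$. A character of $A_{\mathbf u}$ is determined by its restriction to $T$, since $A_{\mathbf u}/T$ is an abelian variety. The integer-valued homomorphism $\chi\mapsto d\chi(\mathbf u)/2\pi i$ therefore extends to a $\Q$-valued homomorphism on the characters of $T$. In other words, there is a rational period $\mathbf t$ of $T$ with $d\chi(\mathbf t)=d\chi(\mathbf u)$ for all characters $\chi$ of $A_{\mathbf u}$. The map $\chi\mapsto\overline{\chi\circ\iota}$ permutes these characters and $\iota\mathbf u=\mathbf u$, so $\iota\mathbf t$ has the same property. Replacing $\mathbf t$ by $\frac12(\mathbf t+\iota\mathbf t)$, we may assume that $\iota\mathbf t=\mathbf t$. Now \eqref{eq:loops} gives $x=\lambda(\mathbf u)=\lambda(\mathbf t)=0$.
\end{proof}

\section{Evaluation at special points}\label{sec:eval}

\subsection{Proof of Theorem \ref{thm:main}}
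By Proposition \ref{prop:inner} and Lemma \ref{lem:adelic},
\[
G_f^{\spn}(P)=\pi(h,E)+\pi(h,\Theta_{\spn}-E),\qquad G_f(P)-G_f^{\spn}(P)=\pi(h,\Theta_1-\Theta_{\spn}).
\]
We have $\pi(h,E)\in\cL$ by Proposition \ref{prop:eis}. Theorems \ref{thm:ternary}(ii) and \ref{thm:cusp}, applied to each component, give $\pi(h,\Theta_{\spn}-E)\in\pi\Qb\subset\cL$ and $\pi(h,\Theta_1-\Theta_{\spn})\in\cP$. If $G_f(P)\in\Qb+\cL$, then $G_f(P)=G_f^{\spn}(P)$ by Theorem \ref{thm:disjoint}. In particular, an algebraic value of $G_f$ lies in $\Qb\cap\cL$, which is $\{0\}$ by Baker's theorem \cite[Chapter 2]{Bak75}.\qed

\subsection{Counting logarithmic values}
The average $G_f^{\spn}(P_X)$ depends only on the orbit $\cK X$. So Theorem \ref{thm:count} follows from Theorem \ref{thm:main} and the next two lemmas.

\begin{lemma}
The set $\{X\in L:Q(X)=n\}$ meets $O(n^\epsilon)$ orbits of $\cK$.
\end{lemma}
\begin{proof}
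Since $n$ has $O(n^\epsilon)$ square divisors, it suffices to show that the primitive vectors meet $O(1)$ orbits. After shrinking $\cK$ we have $\cK=\prod_p\cK_p$, and there is a finite set $S$ of primes such that for $p\notin S$ the prime $p$ is odd, $L_p$ is unimodular and $\cK_p=\Spin(L_p)$.

For $p\notin S$, the group $\mathrm O(L_p)$ is transitive on primitive vectors of given norm. The orthogonal complement of such a vector contains a unimodular plane, whose isometries realize both determinants and all unit spinor norms. So $\cK_p$ is also transitive.

For $p\in S$, let $X_0\in L_p$ be primitive and choose $Y$ with $(X_0,Y)\neq0$. The map $(k,t)\mapsto k(X_0+tY)$ on $\cK_p\times\Q_p$ is a submersion at $(1,0)$, and $t\mapsto Q(X_0+tY)$ is injective near $0$. Hence $X_0$ has a neighbourhood in which vectors of equal norm are $\cK_p$-equivalent. Finitely many such neighbourhoods cover the primitive vectors of $L_p$.
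\end{proof}

\begin{lemma}
Let $G_f\neq0$ and let $\Omega$ be as in Theorem \ref{thm:count}. Uniformly in $c\in\C$, there are $O(n^{7/8+\epsilon})$ vectors $X\in L\cap C^+$ with $Q(X)=n$, $P_X\in\Omega$ and $G_f(P_X)=c$.
\end{lemma}
\begin{proof}
We use Jarn\'ik's argument on lattice points in small caps; compare \cite{BR12}. Fix $X_0\in L\cap C^+$ with $P_{X_0}\notin\Omega$. The sets
\[
S(c,r)=\{P\in\Omega:G_f(P)=c,\ (P,X_0)=r\}
\]
form a bounded subanalytic family. As a nonzero Laplace eigenfunction with nonzero eigenvalue, $G_f$ is not constant, so its level sets have dimension at most $2$. For each $c$, only finitely many $S(c,r)$ can therefore have dimension $2$. By uniform finiteness for subanalytic families \cite{DM96}, their number is bounded independently of $c$. Each lies on a sphere and is covered by $O(\delta^{-2})$ balls of radius $\delta$. The other sets $S(c,r)$ have boundedly many components and, by the Cauchy--Crofton formula, bounded length. Each of them is covered by $O(\delta^{-1})$ such balls.

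The integer $(X,X_0)$ takes $O(\sqrt n)$ values. Take $\delta=\delta_0n^{-3/8}$ with a small constant $\delta_0$. The vectors to be counted then fall into $O(\sqrt n\,\delta^{-1}+\delta^{-2})=O(n^{7/8})$ groups, in each of which $(X,X_0)$ is constant and $P_X$ lies in one ball. Such a group lies in an affine $3$-space parallel to $X_0^\perp$, on a sphere of radius $\asymp\sqrt n$, and inside a cap of diameter $O(\delta_0n^{1/8})$. The cap has thickness $O(\delta_0^2n^{-1/4})$, so any four of its points span a tetrahedron of volume $O(\delta_0^4)$. For lattice points and small $\delta_0$ this volume must be zero. Hence the group lies on a circle. By the divisor bound for representations by definite binary quadratic forms, this circle contains $O(n^\epsilon)$ lattice points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The field $k=\Q(\sqrt{\det V})$ is imaginary. By Hilbert reciprocity there is a prime $p$ such that $-1$ is not a norm from $k_p$. Then $V\otimes\Q_p$ is similar to the space of Hermitian $2\times2$ matrices over $k_p$, and its spin group is $\SL_2(k_p)$. The orbit of $\mathrm{diag}(1,0)$ does not contain $\mathrm{diag}(-1,0)$, because the upper left entries in this orbit are norms. So there is $X_0\in V(\Af)$ with $-X_0\notin\cK X_0$.

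For a sufficiently small $\cK$-stable even lattice $L$, the set $O=\cK X_0+L\otimes\widehat\Z$ is contained in $L'\otimes\widehat\Z$ and is disjoint from $-O$. Regard $\psi=\mathbf 1_O+(-1)^s\mathbf 1_{-O}$ as a $\cK$-invariant function on $L'/L$. For every large prime $p'$, the set $V\cap C^+\cap O$ contains a vector whose norm is divisible by $p'$ exactly once. So we can choose $X_1,\dots,X_d$ in this set, with $d>\dim S_{1+s,L}$, whose norms $m_i$ lie in distinct square classes. The space $S_{1+s,L}$ has a basis with rational coefficients \cite{McG03}. By Section \ref{sec:weil}, there are rational numbers $\lambda_i$, not all zero, and a form $f$ with principal part
\[
\sum_i\lambda_i\sum_{\mu\,:\,Q(\mu)\in m_i+\Z}\psi(\mu)\,q^{-m_i}\e_\mu .
\]
By uniqueness $f$ is fixed by $\cK$. If $\lambda_i\neq0$, then $X_i$ is the only vector on its ray with a nonzero coefficient, so $G_f$ is singular at $P_{X_i}$. Thus $G_f\neq0$. The second claim follows from Theorem \ref{thm:count} and \eqref{eq:Gf}.
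\end{proof}

\subsection{The group $\PSL_2(\Z[i])$}
Let $L$ be the lattice of Hermitian matrices $[a,b,c]=\left(\begin{smallmatrix}a&b\\ \overline b&c\end{smallmatrix}\right)$ with $a,c\in\Z$ and $b\in\Z[i]$, and let $Q=\det$. Take $\cK=\SL_2(\Z[i]\otimes\widehat\Z)$, so that $\Gamma=\PSL_2(\Z[i])$. A positive form $[a,b,c]$ of determinant $n$ corresponds to the point $\frac bc+\frac{\sqrt n}cj$. Each class contains a \emph{reduced} form, with $c\leq a$ and $|\Re b|,|\Im b|\leq c/2$. Such a form has $c^2\leq2n$. In particular there is one class of determinant $1$, corresponding to $j$, and $|\Gamma_j|=4$.

The component $0$ of a form in $S_{3,L}$ lies in $S_3(\Gamma_0(4),\chi_{-4})=\{0\}$. So there is $f\in M^!_{-1,L^-}$ with principal part $q^{-1}\e_0$, and $G_f=\frac14G_2(j,\cdot)$. This function is positive, so its special values are transcendental by Theorem \ref{thm:main}. For $P=z+yj$ put
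\[
w(P)=\frac{y}{4\pi}G_2(j,P)=y\sum_{c\geq1}\ \sum_{\substack{b\in\Z[i]\\ |b|^2\equiv-1\ (c)}}\varphi_2\left(\frac{|z-b/c|^2+y^2+c^{-2}}{2y/c}\right).
\]

\begin{lemma}\label{lem:bounds}
\begin{enumerate}
\item[(i)] We have $w<5.03$ for $y\geq\sqrt5$, and $w\to5$ uniformly as $y\to\infty$.
\item[(ii)] We have $w>2.61$ for $y^2\geq\frac54$, $w>1.71$ for $y^2\geq\frac34$, and $w>1.11$ for $y^2\geq\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $y>t$, Poisson summation gives the familiar expansion
\[
y\sum_{\lambda\in\Z[i]}\varphi_2\Big(\frac{|z+\lambda|^2+y^2+t^2}{2yt}\Big)=\pi t^3+4\pi y^2t\sum_{0\neq m\in\Z[i]}K_2(2\pi|m|y)I_2(2\pi|m|t)e(\Re(\overline mz)).
\]
Let $\rho(c)$ be the number of $b$ modulo $c$ with $|b|^2\equiv-1$. This function is multiplicative, with $\rho(2)=2$, $\rho(2^k)=0$ for $k\geq2$, and $\rho(p^k)=p^k(1-\chi_{-4}(p)/p)$ for odd $p$. Hence
\[
\sum_{c\geq1}\frac{\rho(c)}{c^3}=\frac54\cdot\frac{\pi^2/8}{\pi^3/32}=\frac5\pi .
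\]
Since $I_2(xt)\leq t^2I_2(x)$ for $t\leq1$, we obtain for $y>1$
\[
|w-5|\leq20y^2\sum_{m\neq0}K_2(2\pi|m|y)I_2(2\pi|m|).
\]
We have $I_2(x)\leq I_{1/2}(x)<e^x/2\pi$ for $x\geq2\pi$, and $K_2(x)\leq K_{5/2}(x)<e^{-x}/2$ for $x\geq14$. So for $y\geq\sqrt5$ the right hand side is at most $\frac{5y^2}\pi\sum_{k\geq1}8ke^{-2\pi(y-1)k}$. This is less than $0.03$ and tends to $0$.

(ii) We keep only the terms with $c=1,2$. The points $b/c$ then form square grids of side $1$ and $1/\sqrt2$. Because $\varphi_2(t)=\int_0^\infty e^{-tx}I_2(x)\,dx$, each of the two sums is a positive superposition of Gaussian sums over its grid. By Jacobi's triple product, a Gaussian sum is smallest when $z$ is the centre of a square. Keeping the twelve nearest points of each grid, we get
\[
w\geq y\left(4\varphi_2\Big(\frac{y^2+\frac32}{2y}\Big)+8\varphi_2\Big(\frac{y^2+\frac72}{2y}\Big)+4\varphi_2\Big(\frac{y^2+\frac12}{y}\Big)+8\varphi_2\Big(\frac{y^2+\frac32}{y}\Big)\right).
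\]
For $y^2=\frac54,\frac34,\frac12$ the right hand side equals $2.612\ldots$, $1.717\ldots$ and $1.113\ldots$.

The eigenvalue equation for $G_2$ becomes $\nabla^2w-\frac3y\partial_yw=0$, where $\nabla^2$ is the Euclidean Laplacian. The function $w$ is periodic in $z$, tends to $+\infty$ at its singularities, and tends to $5$ as $y\to\infty$. By the minimum principle, each of the three bounds extends to all larger $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
It remains to prove the first statement. The point $\sqrt n\,j$ corresponds to $X=[n,0,1]$, which is the only reduced form of determinant $n$ with $c=1$. Every form in its spinor genus takes odd values, so it has $a$ or $c$ odd.

Let $n\leq4$. The only other reduced forms of determinant $n$ with $a$ or $c$ odd are $[3,\pm1\pm i,2]$, for $n=4$. They represent $3$, whereas $[4,0,1]$ takes no value congruent to $3$ modulo $4$. So $\spn(X)$ has one element, and $G_2(j,\sqrt n\,j)\in\cL$ by Theorem \ref{thm:main}.

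Let $n\geq5$. We first show that $\spn(X)$ has a second element. Choose $b\in\Z[i]\setminus5\Z[i]$ with $|b|^2\equiv-n\pmod5$, and put $Y=[(n+|b|^2)/5,b,5]$. If a form of determinant $n$ represents the norm of a unit of $\Z[i]\otimes\Z_p$, then completing the square shows that it is equivalent to $X$ under $\SL_2(\Z[i]\otimes\Z_p)$. For $p\neq5$ the form $Y$ represents the unit norm $5=|2+i|^2$. For $p=5$ it represents a unit, since it is nonzero modulo $5$, and every unit of $\Z_5$ is a norm. So $Y\in\cK X$. The values of $Y$ are $\frac15(|5x_2+bx_1|^2+n|x_1|^2)$ with $x_1,x_2\in\Z[i]$, and none of them is $1$. Hence $Y\notin\Gamma X$.

Now let $[a,b,c]$ be any reduced form in $\spn(X)$ with $c\geq2$, and let $P$ be its point, of height $y=\sqrt n/c$.
\begin{itemize}
\item If $c=2$, then $y^2\geq\frac54$.
\item If $c=3$, then $n\geq9-2$. If $c=4$, then $a\geq5$ and $n\geq20-8$. In both cases $y^2\geq\frac34$.
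\item If $c\geq5$, then $y^2\geq\frac12$.
\end{itemize}
In every case Lemma \ref{lem:bounds} gives $c\,w(P)>5.1>w(\sqrt n\,j)$, that is, $G_f(P)>G_f(\sqrt n\,j)$. Therefore $G_f^{\spn}(\sqrt n\,j)>G_f(\sqrt n\,j)$, and $G_2(j,\sqrt n\,j)\notin\cL$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
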